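\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\ord}{ord}
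\DeclareMathOperator{\wt}{wt}

\title{Higher rank GKZ-fans of arbitrary projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chiriv\`i, Costa Cesari, Fang and Littelmann attach to a weight matrix a radical quasi-valuation on the coordinate ring of a projective toric variety. The resulting reduced degeneration is constant on the open cones of a higher rank GKZ-fan. We remove the toric hypothesis. For every embedded reduced projective scheme, over any field, we construct these quasi-valuations in all ranks, and an explicit polytope whose faces classify their associated graded algebras. One finite set, of explicitly bounded degree, is a Khovanskii basis for all of them. Over an algebraically closed field, the vertices of the polytope give semi-toric degenerations.
\end{abstract}
\maketitle

\section{Introduction}

Unless stated otherwise, $\K$ is an arbitrary field.

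Let $X\subseteq\mathbb P^{r-1}$ be a reduced closed subscheme with homogeneous coordinate ring $R$. A weight for each coordinate determines a Gr\"obner degeneration of $X$, which is usually not reduced. We want a reduced degeneration instead, and a fan which tells exactly how it varies with the weights.

\subsection{GKZ-fans of toric varieties}
For the toric variety $X_A$ of a configuration $A$ of $r$ lattice points, this problem is solved in \cite{CCFL1}. There the secondary fan of Gelfand, Kapranov and Zelevinsky \cite{GKZ} is lifted to a complete fan in the matrix space $M_{N,r}(\R)$, where $\R^N$ is ordered lexicographically. Each rational matrix $\Psi$ defines a radical quasi-valuation $\V_\Psi$. By \cite[Theorem 5.1]{CCFL1}, its associated graded algebra is finitely generated, reduced and equidimensional, has toric components, and depends only on the open cone containing $\Psi$. The sequel \cite{CCFL2} identifies $\V_\Psi$ with the radicalization of the Gr\"obner quasi-valuation. Both papers work with the basis of torus eigenvectors of $R$.

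\subsection{GKZ-fans of projective varieties}
In general there is no such basis, and no polytope to subdivide. Three questions arise.
\begin{enumerate}
\item Does every $\Psi$ still define a radical quasi-valuation with finitely generated associated graded algebra?
\item What replaces the secondary fan and the secondary polytope?
\item In which degrees are the associated graded algebras generated?
\end{enumerate}
We answer them for weights in any totally ordered $\Q$-vector space, and for any reduced graded algebra which is finite over a weighted polynomial ring.

For (1), there is a smallest radical quasi-valuation $\V_\Psi$ with $\V_\Psi(x_i)\ge\Psi_i$ for all $i$. It is a minimum of finitely many valuations, and its associated graded algebra $\gr_\Psi R$ is finitely generated (Theorem \ref{thm:quasi}). Conversely, every homogeneous radical quasi-valuation with a finite Khovanskii basis has this form (Corollary \ref{cor:all}).

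Our main result, Theorem \ref{thm:main}, answers (2) and (3). We define a rational polytope
\[
\Pi(R)=\Ch(R)+\Pi_1(R)+\dots+\Pi_M(R),
\]
where $\Ch(R)$ is the Chow polytope and $\Pi_m(R)$ records the values of the $\V_\Psi$ in degree $m$. \emph{Two weights, of any ranks, have isomorphic associated graded algebras over the polynomial ring if and only if they select the same face of $\Pi(R)$.} Moreover, one finite set of elements of degree at most $M$ is a Khovanskii basis for all $\V_\Psi$. For $X_A$ we recover the fan of \cite{CCFL1} (Corollary \ref{cor:toric}). In general neither the Chow fan nor the Gr\"obner fan is fine enough (Example \ref{ex:conic}).

The number $M$ is computed from the Hilbert function and the dimensions and degrees of the components. For equidimensional algebras finite over a standard graded polynomial ring, it is the optimal bound for every Hilbert function (Proposition \ref{prp:sharp}). We do not claim optimality within the smaller class of embedded irreducible varieties, but see Example \ref{ex:curves}.

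When $\K$ is algebraically closed, the schemes $\Proj\gr_\Psi R$ are the fibres of one flat family over the toric variety of $\Pi(R)$, and those at the vertices are unions of toric varieties (Theorem \ref{thm:family}). The last property cannot hold for all faces, since $\Psi=0$ gives $X$ itself.

\subsection{Reduced degenerations in rank one}
For real weights, the finiteness in (1) goes back to Samuel, Rees and Nagata; see \cite{Re}, and \cite{Kn,BJ} for geometric versions. Alexeev and Knutson \cite{AK} construct a proper moduli space of reduced schemes finite over $\mathbb P^{r-1}$. Taking a torus orbit closure in it, one can deduce that $\Proj\gr_\Psi R$, for $\Psi\in\Q^r$, is constant on the open cones of some finite fan. In characteristic zero and for equidimensional $X$, the projectivity theorem of \cite{HFJR} makes that fan polytopal. These arguments concern rank one and large degrees. We treat all ranks and the whole graded algebra, and we determine the polytope and the degree bound. No moduli space is used.

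The models for our polytope are the state polytope \cite{BM} and the Chow polytope \cite{KSZ}. Secondary polytopes for spherical varieties are studied in \cite{DLY}. Computing a radical quasi-valuation from characteristic polynomials is the classical method of spectral norms \cite{BGR}. The passage from piecewise linear valuations to families over toric varieties is due to Klyachko \cite{Kl} and to Kaveh and Manon \cite{KM}.

\subsection{Outline of the paper}
Section \ref{sec:quasi} constructs $\V_\Psi$. Section \ref{sec:generic} treats generic weights and defines $M$. The polytope and its fan are the subject of Section \ref{sec:fan}, and the flat family is built in Section \ref{sec:family}. Appendix \ref{app} fixes our conventions on cones over ordered groups.

\section{Radical quasi-valuations and Chow forms}\label{sec:quasi}

In this section we construct $\V_\Psi$ and express its values through support functions of polytopes.

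Let $S=\K[x_1,\dots,x_r]$ with $\deg x_i=a_i\ge1$. Put $\ell=\operatorname{lcm}(a_1,\dots,a_r)$ and $z_i=x_i^{\ell/a_i}$. In the main case all $a_i=1$, so that $\ell=1$ and $z_i=x_i$.

\begin{definition}
An \emph{admissible algebra} is a reduced $\mathbb N$-graded $S$-algebra $R$, finite as an $S$-module, with $R_0=\K\ne R$.
\end{definition}

From now on $R$ is admissible. Then so is $R/\fp$ for each minimal prime $\fp$. The letter $\Gamma$ denotes a totally ordered $\Q$-vector space. For $\Psi\in\Gamma^r$, $q\in\Q^r$ and a rational polytope $P\subseteq\R^r$ we set
\[
\Psi\cdot q=\sum_i q_i\Psi_i,\qquad h_P(\Psi)=\max\{\Psi\cdot q\mid q\text{ a vertex of }P\}.
\]
For $\Gamma=\R^N$ with the lexicographic order, $\Gamma^r=M_{N,r}(\R)$.

\subsection{Generalities on quasi-valuations}
A \emph{quasi-valuation} is a map $\nu:R\to\Gamma\cup\{\infty\}$ with $\nu^{-1}(\infty)=\{0\}$, $\nu(\K^*)=\{0\}$,
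\[
\nu(f+g)\ge\min\{\nu(f),\nu(g)\}\quad\text{and}\quad\nu(fg)\ge\nu(f)+\nu(g).
\]
It is \emph{radical} if $\nu(f^k)=k\nu(f)$ for all $f$ and $k\ge1$. Equivalently, the algebra $\gr_\nu R=\bigoplus_{a\in\Gamma}\{\nu\ge a\}/\{\nu>a\}$ is reduced. A \emph{Khovanskii basis} is a subset of $R\setminus\{0\}$ whose classes generate $\gr_\nu R$.

We call $\nu$ \emph{homogeneous} if $\nu(f)$ is the least value of a homogeneous component of $f$. Then $\gr_\nu R$ is $\mathbb N\times\Gamma$-graded and has the Hilbert function of $R$. To define a homogeneous quasi-valuation, or to check that it is radical or a valuation, it suffices to consider homogeneous elements.

A basis $B$ of $R_m$ is \emph{adapted} to $\nu$ if $\nu(\sum c_bb)=\min\{\nu(b)\mid c_b\ne0\}$. Such bases exist. They are the bases whose classes form a basis of $(\gr_\nu R)_m$, and also the bases maximizing $\sum_{b\in B}\nu(b)$.

We say that $\nu$ \emph{dominates} $\Psi\in\Gamma^r$ if $\nu(x_i)\ge\Psi_i$ for all $i$. In this case $\gr_\nu R$ is an $S$-algebra: $x_i$ is sent to its class, possibly zero, in $\{\nu\ge\Psi_i\}/\{\nu>\Psi_i\}$.

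\begin{lemma}\label{lem:minimal}
Let $\nu$ and $\nu'$ dominate $\Psi$. If $\nu$ is homogeneous, $\gr_\nu R$ is finite over $S$, and $\nu'$ is radical, then $\nu'\ge\nu$.
\end{lemma}

\begin{proof}
Choose non-zero homogeneous $b_1,\dots,b_s\in R$ whose classes generate the $S$-module $\gr_\nu R$. Let $\epsilon=\min_j(\nu'(b_j)-\nu(b_j))$, attained at $j=1$, say. Since $\nu$ takes finitely many values on $R_m$, repeated subtraction of leading terms writes any $0\ne f\in R_m$ as a linear combination of elements $x^\alpha b_j$ with $\Psi\cdot\alpha+\nu(b_j)\ge\nu(f)$. Thus $\nu'\ge\nu+\epsilon$ on homogeneous elements, and hence on $R$. Applying this to $b_1^2\neq0$ gives
\[
2\nu(b_1)+2\epsilon=\nu'(b_1^2)\ge\nu(b_1^2)+\epsilon\ge2\nu(b_1)+\epsilon,
\]
so $\epsilon\ge0$.
\end{proof}

\subsection{The generic projection}
Suppose that $R$ is equidimensional of dimension $d$, and let $X=\Proj R$. Take indeterminates $u=(u_{ji})$, $1\le j\le d$, $1\le i\le r$, and put
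\[
F=\K(u),\qquad y_j=\sum_iu_{ji}z_i\in R[u].
\]
Let $Z\subseteq X\times\mathbb A^{dr}$ be the zero scheme of $y_1,\dots,y_d$. Where $z_i$ is invertible, the $y_j$ can replace $u_{1i},\dots,u_{di}$ as variables. So $Z$ is a vector bundle over $X$, of pure dimension $dr-1$. The push-forward of its cycle to $\mathbb A^{dr}$ is an effective divisor. An equation $\rho_R\in\K[u]$ of this divisor is the \emph{Chow form}.

Up to a scalar, $\rho_R=\prod_\fp\rho_{R/\fp}$, the product over the minimal primes. We take this as the definition when $R$ is not equidimensional. Passing to a finite birational graded extension of a domain does not change the Chow form.

Give $u_{ji}$ the weight $\wt(u_{ji})=(\ell/a_i)e_i\in\Q^r$, and give $y_j$ the weight $0$. For a polynomial $p$ in $u$ and $y$, let $\Newt(p)$ be the convex hull of the weights of its monomials. The \emph{Chow polytope} is $\Ch(R)=\frac1\ell\Newt(\rho_R)$.

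We recall two facts on the determinant of a finite complex of based free $\K[u]$-modules which is exact over $F$ \cite[Appendix A, Theorems 14 and 30]{GKZ}. It is an alternating product of non-zero minors, one for each differential, which use complementary sets of basis vectors in each term; any such choice gives the same result up to sign. Its order at a prime element $p$ is the alternating sum of the lengths of the homology modules localized at $(p)$.

\begin{lemma}\label{lem:koszul}
Let $R$ be equidimensional and let $m$ be a large multiple of $\ell$. Then $O_m=(R[u]/(y))_m$ is a torsion $\K[u]$-module whose length at each prime element $p$ is $\ord_p\rho_R$. The degree $m$ part of the Koszul complex of $y_1,\dots,y_d$ on $R[u]$ is exact over $F$, with determinant $\rho_R$ up to a scalar.
\end{lemma}

\begin{proof}
By Serre's theorem $O_m=H^0(Z,\mathcal O(m))$. For dimension reasons, no point of $Z$ lies over the generic point of $\mathbb A^{dr}$, and only generic points of $Z$ lie over $(p)$. This gives the first claim. The $y_j$ form a regular sequence after inverting any $z_i$, so the higher Koszul homology vanishes in large degrees. The second claim follows by comparing orders.
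\end{proof}

Now let $R$ be a domain. By the lemma, $R\otimes F$ is finite over $F[y]$, which is therefore a polynomial ring. The fraction field $L$ of $R[u]$ has finite degree $n$ over $\K(u,y)$. For $f\in R_m$ write the characteristic polynomial of $f$ in this extension as
\[
t^n+c_1(f)t^{n-1}+\dots+c_n(f).
\]
Since $F[y]$ is normal, $c_k(f)\in F[y]$. It is homogeneous of degree $km/\ell$ in $y$, and zero if this is not an integer. A $\Gamma$-valued valuation $v$ of $\K(u,y)$ has finitely many extensions to $L$, all $\Gamma$-valued. The Newton polygon gives
\begin{equation}\label{eq:newton}
\min\{v'(f)\mid v'\text{ extends }v\}=\min_k\tfrac1k\,v(c_k(f)).
\end{equation}

\begin{lemma}\label{lem:denominator}
For $f\in R_m$, the element $\tilde c_k(f)=\rho_R^{km/\ell}c_k(f)$ lies in $\K[u,y]$.
\end{lemma}

\begin{proof}
Let $p\in\K[u]$ be prime, let $v'$ extend $\ord_p$ from $\K(u,y)$ to $L$, and put $\mu=\min_iv'(z_i)$. A homogeneous $g\in R$ satisfies a homogeneous monic equation over $\K[z]$, so $v'(g)\ge\mu\deg(g)/\ell$. For large $e$, Lemma \ref{lem:koszul} shows that $\rho_R$ kills $(O_{e\ell})_{(p)}$. Hence $\rho_Rz_i^e=\sum_jy_jg_j$ with $g_j\in R_{(e-1)\ell}\otimes\K[u]_{(p)}$. As $v'(y_j)=0$, we get $\ord_p\rho_R+e\mu\ge(e-1)\mu$. Therefore $v'(f)\ge-(m/\ell)\ord_p\rho_R$, and \eqref{eq:newton} gives $\ord_p\tilde c_k(f)\ge0$.
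\end{proof}

\subsection{Quasi-valuations from the generic projection}

\begin{theorem}\label{thm:quasi}
Let $R$ be admissible and $\Psi\in\Gamma^r$.
\begin{itemize}
\item[(i)] There is a smallest radical quasi-valuation $\V_\Psi$ dominating $\Psi$. It is the only homogeneous radical quasi-valuation dominating $\Psi$ whose associated graded algebra is finite over $S$. In particular, $\gr_\Psi R:=\gr_{\V_\Psi}R$ is admissible.
\item[(ii)] $\V_\Psi$ is the minimum of finitely many valuations on the domains $R/\fp$. If $R$ is equidimensional, so is $\gr_\Psi R$. If $R$ is a domain, these valuations correspond bijectively to the minimal primes of $\gr_\Psi R$.
\item[(iii)] For $0\ne f\in R_m$ there is a rational polytope $P_f$, independent of $\Gamma$ and $\Psi$, such that
\begin{equation}\label{eq:formula}
\V_\Psi(f)=m\,h_{\Ch(R)}(\Psi)-h_{P_f}(\Psi).
\end{equation}
For each $m$ only finitely many polytopes $P_f$ occur.
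\end{itemize}
\end{theorem}

\begin{proof}
In Steps 1--4 we assume that $R$ is a domain of dimension $d$. Let $v$ be the monomial valuation on $\K(u,y)$ with $v(u_{ki})=-\Psi\cdot\wt(u_{ki})$ and $v(y_k)=0$. Let $v_1,\dots,v_s$ be its extensions to $L$. Setting $\V_\Psi(f)=\min_jv_j(f)$ for homogeneous $f$ defines a homogeneous radical quasi-valuation. Denote its associated graded algebra by $G$.

By \eqref{eq:newton} and Lemma \ref{lem:denominator}, formula \eqref{eq:formula} holds with
\[
P_f=\operatorname{conv}\bigcup_{c_k(f)\ne0}\tfrac1k\Newt(\tilde c_k(f)).
\]
The map $f\mapsto\tilde c_k(f)$ is polynomial on $R_m$, so its values span a finite-dimensional $\K$-vector space. Thus only finitely many monomials occur, which proves (iii).

Let $K_j$ be the fraction field of $\gr_{v_j}L$, and let $\bar g\in K_j$ denote the leading term of $g\in L^*$. The elements $\bar u,\bar y$ are algebraically independent. The terms of least value in a relation give a relation between leading terms. Consequently, algebraically dependent elements of $L$ have algebraically dependent leading terms, and $K_j$ has degree at most $n$ over $\K(\bar u,\bar y)$.

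\emph{Step 1: $\V_\Psi$ dominates $\Psi$.}
Fix $j$. The value $v_j(u_{ki}z_i)=(\ell/a_i)(v_j(x_i)-\Psi_i)$ does not depend on $k$. Suppose that its minimum over $i$ is negative. Let $J$ be the set where it is attained, and $i_0\in J$. Since $v_j(y_k)=0$, the leading terms cancel:
\[
\bar u_{ki_0}=-\sum_{i\in J\setminus\{i_0\}}\bar u_{ki}\,\bar z_i/\bar z_{i_0}\qquad(1\le k\le d).
\]
The $z_i/z_{i_0}$ lie in the function field of $X$, so their leading terms generate a field of transcendence degree at most $d-1$. All the $\bar u_{ki}$ then lie in a field of transcendence degree at most $d(r-1)+d-1<dr$, a contradiction.

\emph{Step 2: the components.}
The inequality $v_j\ge\V_\Psi$ induces a homomorphism $\varphi_j:G[u]\to K_j$ with $u\mapsto\bar u$. By Step 1 it sends $\sum_iu_{ki}z_i$ to $\bar y_k$. Let $\fq_j\subseteq G$ be the prime ideal spanned by the classes of the homogeneous $f$ with $v_j(f)>\V_\Psi(f)$. Then $\bigcap_j\fq_j=0$, and $\varphi_j$ factors through the domain $(G/\fq_j)[u]$.

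This domain has transcendence degree at most $d+dr$, because the Hilbert function of $G/\fq_j$ is bounded by that of $R$. Its image contains $\K[\bar u,\bar y]$, which has transcendence degree $d+dr$. A non-zero prime ideal lowers the transcendence degree, so $\ker\varphi_j=\fq_j[u]$.

\emph{Step 3: finiteness.}
We now have $F[y]\subseteq(G/\fq_j)\otimes F\subseteq K_j$. Let $f$ be homogeneous with $v_j(f)=\V_\Psi(f)$. By \eqref{eq:newton}, $v(c_k(f))\ge kv_j(f)$ for all $k$. So the leading terms of the characteristic equation give a monic equation for $\bar f$ over $F[y]$. By Noether's theorem on the finiteness of integral closure, $(G/\fq_j)\otimes F$ is finite over $F[y]$. Hence $G/(\fq_j+S_+G)$ has finite dimension over $\K$, and $G/\fq_j$ is finite over $S$, of Krull dimension $d$. It follows that $G\subseteq\prod_jG/\fq_j$ is finite over $S$ and equidimensional, with minimal primes $\fq_j$. Lemma \ref{lem:minimal} now gives (i).

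\emph{Step 4: the $\fq_j$ are distinct.}
Fix $j$. By weak approximation \cite[Section 3.2]{EP}, some $g\in L$ has $v_j(g)<v_k(g)$ for all $k\ne j$. After multiplication by an element of $\K[u,y]$ we have $g\in R[u]$. Split $g$ into terms $fu^\alpha$ according to $\alpha$ and $\deg f$. Let $a$ be the least of the values $\V_\Psi(f)+v(u^\alpha)$, and let $0\ne g^*\in G[u]$ be the sum of the classes of the terms attaining it. By Step 2, $v_k(g)\ge a$, with equality exactly if $g^*\notin\fq_k[u]$. Equality holds for some $k$, hence precisely for $k=j$. So $\fq_j\ne\fq_k$ for $k\ne j$.

\emph{Step 5: the general case.}
Let $\V_\Psi$ be the minimum of the quasi-valuations just constructed on the $R/\fp$. Its associated graded algebra embeds into $\prod_\fp\gr_\Psi(R/\fp)$. With Lemma \ref{lem:minimal} this gives (i) and (ii). For (iii), take the convex hull, over all $\fp$ with $f\notin\fp$, of the polytopes $P_{f\bmod\fp}+m\sum_{\fp'\ne\fp}\Ch(R/\fp')$.
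\end{proof}

\begin{corollary}\label{cor:all}
A homogeneous radical quasi-valuation $\nu$ on $R$ has a finite Khovanskii basis if and only if $\nu=\V_\Psi$ for some $\Psi$ and some admissible structure on $R$ over a weighted polynomial ring.
\end{corollary}

\begin{proof}
Given a finite Khovanskii basis, we may choose one consisting of homogeneous elements $x_i$ of positive degree. They generate $R$. Put $\Psi_i=\nu(x_i)$ and apply Theorem \ref{thm:quasi}(i), which also gives the converse.
\end{proof}

If $R=S/I$, let $\nu_\Psi$ be the push-forward of the monomial valuation on $S$ with weights $\Psi$. The next statement extends the radicalization and finiteness theorems of \cite{CCFL2} beyond toric ideals. As there, finiteness comes from chain conditions.

\begin{corollary}
If $R=S/I$, then $\V_\Psi$ is the smallest radical quasi-valuation above $\nu_\Psi$. On a homogeneous basis adapted to both, $\V_\Psi-\nu_\Psi$ takes finitely many values.
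\end{corollary}

\begin{proof}
A quasi-valuation dominates $\Psi$ if and only if it is at least $\nu_\Psi$, which gives the first claim. For $c\in\Gamma$, the basis elements with $\V_\Psi-\nu_\Psi\le c$ span an $S$-submodule of $\gr_\Psi R$. Those with $\V_\Psi-\nu_\Psi\ge c$ span an $S$-submodule of $\gr_{\nu_\Psi}R$. Both modules are Noetherian, so the set of values contains no infinite strictly monotone sequence.
\end{proof}

\section{Generic weights and a degree bound}\label{sec:generic}

Call $\psi\in\R^r$ \emph{generic} if its entries are linearly independent over $\Q$. In this section we bound the degrees of the generators of $\gr_\psi R$, uniformly for such $\psi$.

By \eqref{eq:formula}, the values of $\V_\psi$ lie in $\psi\cdot\Q^r\cong\Q^r$. So $\gr_\psi R$ is graded by degree and by a \emph{weight} in $\Q^r$, and $x_i$ has weight $e_i$. We also grade admissible algebras by \emph{level}, where degree $m$ has level $\lfloor m/\ell\rfloor$. This makes them graded modules over the standard graded ring $\K[z]$. Multiplicities refer to this grading.

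\subsection{The components}

\begin{lemma}\label{lem:component}
Let $\psi$ be generic, let $E$ be the quotient of $\gr_\psi R$ by a minimal prime, and let $J=\{i\mid x_i\ne0\text{ in }E\}$. Then $|J|=\dim E$, and:
\begin{itemize}
\item[(i)] $E$ embeds, preserving levels, into the $\K[z]$-module $\K[z_J]^e$, where $e$ is the multiplicity of $E$;
\item[(ii)] if $\K$ is algebraically closed, $E$ is the algebra of a finitely generated monoid spanning the cone $\Q_{\ge0}^J$.
\end{itemize}
\end{lemma}

\begin{proof}
The monomials in the $x_i$, $i\in J$, are non-zero and have distinct weights. So $E$ is a finite extension of the polynomial ring $\K[x_J]$. Let $0\ne g\in E$ have degree $m$ and weight $\omega$. It satisfies a bihomogeneous monic equation over $\K[x_J]$ with non-zero constant term, and this term is a multiple of a monomial. Therefore $\omega\in\Q^J_{\ge0}$, $m=\sum a_i\omega_i$, and $g$ is a unit of $E'=E[z_J^{-1}]$.

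Choose $\K$-bases of the weight spaces of $E'$ with $0\le\omega_i<\ell/a_i$ for all $i\in J$. Together they form a basis of $E'$ over $\K[z_J^{\pm1}]$. It has $e$ elements, all of non-negative degree, and its $\K[z_J]$-span contains $E$. Dividing each element by a suitable power of one $z_i$ brings it to level zero and enlarges the span. This proves (i).

The weight zero part of $E'$ is a finite field extension of $\K$. If it equals $\K$, then $E'$ is the group algebra of its lattice of weights, and (ii) follows.
\end{proof}

\subsection{The degree bound}
Let $d_\fp$ and $D_\fp$ be the dimension and the multiplicity of $R/\fp$. Put $d=\dim R$, $D=\sum_\fp D_\fp$ and $T=\K[t_1,\dots,t_d]$. With $H$ the Hilbert function of $R$ by level, set
\[
\delta_R(k)=\sum_\fp D_\fp\binom{k+d_\fp-1}{k}-H(k).
\]

Order the monomials of $T^D$ first by position and then lexicographically. We use Macaulay's theorem for modules \cite{Hu,Ga}: for a graded submodule $U\subseteq T^D$, the first $\dim U_k$ monomials in each degree $k$ span a submodule $U^{\rm lex}$. Applying this to the submodule generated by $U_k$ gives $\dim T_1U_k\ge\dim T_1U^{\rm lex}_k$. So $U$ has minimal generators only in degrees in which $U^{\rm lex}$ has some.

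\begin{definition}\label{def:M}
Let $\mathbb L\subseteq T^D$ be the lexicographic submodule such that $T^D/\mathbb L$ has Hilbert function $\delta_R$. Let $\gamma\ge1$ be minimal such that $\mathbb L$ is generated in degrees at most $\gamma$. We set $M(R)=\ell(\gamma+1)-1$. Thus $M(R)=\gamma$ if all $a_i=1$.
\end{definition}

\begin{proposition}\label{prp:bound}
The module $\mathbb L$ exists. For generic $\psi$, the $\K$-algebra $\gr_\psi R$ is generated in degrees at most $M(R)$.
\end{proposition}

\begin{proof}
The algebra $\gr_\psi(R/\fp)$ is reduced and equidimensional, so the multiplicities of its components add up to $D_\fp$. Lemma \ref{lem:component} gives embeddings
\[
\gr_\psi R\subseteq\prod_\fp\gr_\psi(R/\fp)\subseteq\bigoplus_{j=1}^D\K[z_{J_j}],
\]
where each $\fp$ contributes $D_\fp$ summands with $|J_j|=d_\fp$. Filter $\gr_\psi R$ by its intersections with the partial sums. The subquotients are homogeneous ideals $I_j\subseteq\K[z_{J_j}]$. Let $\tilde I_j$ be the preimage of $I_j$ under a graded surjection $T\to\K[z_{J_j}]$. Then $T^D/\bigoplus_j\tilde I_j$ has Hilbert function $\delta_R$. So $\mathbb L$ exists, and all $\tilde I_j$ are generated in degrees at most $\gamma$. Hence the $\K[z]$-module $\gr_\psi R$ is generated in levels at most $\gamma$. Finally, $\deg z_i=\ell\le M(R)$.
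\end{proof}

For equidimensional $R$, the number $M(R)$ depends only on $\ell$ and the Hilbert function.

\begin{proposition}\label{prp:sharp}
Let all $a_i=1$ and let $R$ be equidimensional. There is an equidimensional admissible algebra $R'$ with the same Hilbert function such that no $\gr_\Psi R'$ is generated in degrees less than $M(R)$.
\end{proposition}

\begin{proof}
Here $\mathbb L$ has Hilbert function $H$. Since $H(0)=1$, we have $\mathbb L=T\oplus I_2\oplus\dots\oplus I_D$ with $I_j\subseteq\fm=T_+$. Inside the product ring $T^D$ consider
\[
R'=\{(f,f+g_2,\dots,f+g_D)\mid f\in T,\ g_j\in I_j\}.
\]
This is a reduced algebra, isomorphic to $\mathbb L$ as a $T$-module, hence torsion-free and equidimensional. A graded surjection $S\to T$ makes it admissible. Under the isomorphism with $\mathbb L$ we have $(R'_+)^2\subseteq\fm^2\oplus\bigoplus_j\fm I_j$. So $R'$ needs an algebra generator of degree $\gamma=M(R)$. Homogeneous generators of $\gr_\Psi R'$ lift to generators of $R'$, and the claim follows.
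\end{proof}

\section{The secondary polytope and the GKZ-fan}\label{sec:fan}

We now let $\Psi$ vary. The cones $\sigma(\Gamma)$ and $\sigma^\circ(\Gamma)$ used below are defined in Appendix \ref{app}.

\subsection{Polytopes and linear bases}
The following notion replaces the basis of torus eigenvectors.

\begin{definition}
A basis $B$ of $R_m$ is \emph{linear} on a rational cone $\sigma\subseteq\R^r$ if there is a map $\omega:B\to\Q^r$ such that, for all $\Psi\in\sigma$,
\begin{equation}\label{eq:linear}
\V_\Psi\Big(\sum_{b\in B}c_bb\Big)=\min\{\Psi\cdot\omega(b)\mid c_b\ne0\}.
\end{equation}
\end{definition}

By \eqref{eq:formula} and Lemma \ref{lem:transfer}, equation \eqref{eq:linear} then holds for every $\Gamma$ and all $\Psi\in\sigma(\Gamma)$. Let $w_m(\Psi)$ be the sum of the values of $\V_\Psi$ on an adapted basis of $R_m$, and put
\begin{equation}\label{eq:W}
W_m(\Psi)=m\,(\dim R_m)\,h_{\Ch(R)}(\Psi)-w_m(\Psi)=\min_B\sum_{b\in B}h_{P_b}(\Psi).
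\end{equation}
Here $B$ runs over all bases of $R_m$. Only finitely many functions occur in this minimum. Although it is a minimum of convex functions, $W_m$ turns out to be convex.

\begin{proposition}\label{prp:polytope}
\begin{itemize}
\item[(i)] There is a rational polytope $\Pi_m(R)$ such that $W_m=h_{\Pi_m(R)}$ for every $\Gamma$.
\item[(ii)] If $h_{\Ch(R)}$ and $W_m$ are linear on a full-dimensional rational cone $\sigma$, then $R_m$ has a basis which is linear on $\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\psi\in\R^r$ write $|f|_\psi=h_{P_f}(\psi)$ and $|0|_\psi=-\infty$. By \eqref{eq:formula}, $|f+g|_\psi\le\max\{|f|_\psi,|g|_\psi\}$ on $R_m$, with equality if the two values differ.

Fix a generic $\psi_0$ and a basis $f_1,\dots,f_n$ adapted to $\V_{\psi_0}$, ordered by increasing $|f_i|_{\psi_0}$. Write $|f_i|_{\psi_0}=\psi_0\cdot q_i$ with $q_i\in\Q^r$. Put $q=\sum q_i$ and $E_i=\langle f_1,\dots,f_i\rangle$. Every $f\in f_i+E_{i-1}$ has $|f|_{\psi_0}=\psi_0\cdot q_i$. By genericity $q_i$ is a vertex of $P_f$, so $|f|_\psi\ge\psi\cdot q_i$ for all $\psi$.

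For any $\psi$, choose $f_i^\psi\in f_i+E_{i-1}$ with $|f_i^\psi|_\psi$ minimal. Minimality gives $|f_i^\psi+g|_\psi=\max\{|f_i^\psi|_\psi,|g|_\psi\}$ for $g\in E_{i-1}$. So any such choice is a basis adapted to $\V_\psi$, and
\begin{equation}\label{eq:support}
W_m(\psi)=\sum_i|f_i^\psi|_\psi\ge\psi\cdot q,\qquad\text{with equality at }\psi=\psi_0.
\end{equation}
As $\psi_0$ varies, finitely many $q$ occur. Let $\Pi_m(R)$ be their convex hull. By \eqref{eq:support}, $W_m=h_{\Pi_m(R)}$ at generic points. By continuity this holds on $\R^r$, and by Lemma \ref{lem:transfer} on $\Gamma^r$. This proves (i).

For (ii), take $\psi_0$ in the interior of $\sigma$. By linearity, \eqref{eq:support} is an equality on $\sigma$. Thus $|f_i^\psi|_\psi=\psi\cdot q_i$ for all $i$ and all $\psi\in\sigma$. We construct by induction elements $b_i\in f_i+E_{i-1}$ with $|b_i|_\psi=\psi\cdot q_i$ for all $\psi\in\sigma$ at once. These are a valid choice of the $f_i^\psi$ for every $\psi\in\sigma$, so they form a linear basis.

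Given $b_1,\dots,b_{i-1}$, write $f_i^\psi=f_i+\sum_{k<i}\lambda_k(\psi)b_k$. We claim that $\lambda_k$ is constant on the convex set
\[
U_k=\{\psi\in\sigma\mid\psi\cdot q_k>\psi\cdot q_i\}.
\]
Let $\psi\in U_k$. For $\phi\in U_k$ close to $\psi$, continuity gives $|f_i^\psi|_\phi<\phi\cdot q_k$. Also $|f_i^\phi|_\phi<\phi\cdot q_k$, so $|f_i^\psi-f_i^\phi|_\phi<|b_k|_\phi$. Since $b_1,\dots,b_{i-1}$ is a basis of $E_{i-1}$ adapted to $\V_\phi$, this forces $\lambda_k(\psi)=\lambda_k(\phi)$. Hence $\lambda_k$ is locally constant on $U_k$, and the claim follows.

Let $\lambda_k^0$ be this constant, or $0$ if $U_k$ is empty. Set $b_i=f_i+\sum_{k<i}\lambda^0_kb_k$. For $\psi\in\sigma$, the difference $b_i-f_i^\psi$ involves only those $b_k$ with $\psi\cdot q_k\le\psi\cdot q_i$. Thus $|b_i|_\psi\le\psi\cdot q_i$. The opposite inequality was shown above.
\end{proof}

\begin{definition}
The \emph{secondary polytope} of $R$ is the Minkowski sum
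\[
\Pi(R)=\Ch(R)+\Pi_1(R)+\dots+\Pi_M(R),\qquad M=M(R).
\]
Its normal fan $\Sigma_R$ is the \emph{GKZ-fan} of $R$. The sets $\tau(\Gamma)$ and $\tau^\circ(\Gamma)$, for $\tau\in\Sigma_R$, are the closed and open \emph{GKZ-cones}.
\end{definition}

The degrees above $M$ do not subdivide this fan any further.

\begin{proposition}\label{prp:basis}
Let $\sigma\in\Sigma_R$ be a maximal cone. Then $R$ has a homogeneous basis $B_\sigma$ which is linear on $\sigma$ in every degree. Each $b\in B_\sigma$ of degree greater than $M$ is a product of elements of $B_\sigma$ of degree at most $M$, and $\omega(b)$ is the sum of the values of $\omega$ on the factors.
\end{proposition}

\begin{proof}
In degrees at most $M$ use Proposition \ref{prp:polytope}(ii). Let $\psi_0$ be a generic interior point of $\sigma$. By Proposition \ref{prp:bound}, the classes of the chosen elements generate $\gr_{\psi_0}R$. For $m>M$, select monomials in these classes which form a basis of $(\gr_{\psi_0}R)_m$. The corresponding products in $R$ form a basis $B$ of $R_m$. Define $\omega$ on $B$ by adding its values on the factors. For $\psi\in\sigma$ we have
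\[
\psi\cdot\sum_{b\in B}\omega(b)\le\sum_{b\in B}\V_\psi(b)\le w_m(\psi),
\]
with equalities at $\psi_0$. By \eqref{eq:W} and Proposition \ref{prp:polytope}(i), $w_m$ is concave on $\sigma$. A non-negative concave function which vanishes at an interior point is zero. So both equalities hold on all of $\sigma$. The first gives $\V_\psi(b)=\psi\cdot\omega(b)$ for each $b$, and the second says that $B$ is adapted.
\end{proof}

The basis $B_\sigma$ describes $\gr_\Psi R$ for all $\Psi\in\sigma(\Gamma)$. Expand
\begin{equation}\label{eq:table}
bb'=\sum_{b''\in B_\sigma}c_{bb'}^{b''}\,b'',\qquad x_i=\sum_{b\in B_\sigma}c_i^b\,b.
\end{equation}
The \emph{defect} of a non-zero term is $\omega(b'')-\omega(b)-\omega(b')$ in the first sum, and $\omega(b)-e_i$ in the second. By \eqref{eq:linear}, all defects lie in $\sigma^\vee$. The $S$-algebra $\gr_\Psi R$ is obtained from \eqref{eq:table} by keeping exactly the terms whose defect $q$ satisfies $\Psi\cdot q=0$.

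\subsection{Faces of the secondary polytope}
For $\psi\in\Q^r$, let $\face_\psi P$ be the face of $P$ on which $\psi$ is maximal.

\begin{proposition}\label{prp:face}
For $\psi\in\Q^r$ we have $\Pi(\gr_\psi R)=\face_\psi\Pi(R)$.
\end{proposition}

\begin{proof}
Put $G=\gr_\psi R$. We show that $M(G)=M(R)$, and that each summand of $\Pi(G)$ is the $\psi$-face of the corresponding summand of $\Pi(R)$.

\emph{Step 1: the Chow polytope of a domain.}
This is the analogue of the theorem of \cite{KSZ} on initial forms of Chow forms. If $R$ is a domain, $G$ is equidimensional. Write the Koszul complexes of Lemma \ref{lem:koszul}, for $R$ and for $G$, in bases adapted to $\V_\psi$. Consider a matrix entry from a basis vector belonging to $b$ to one belonging to $b'$. It involves $u_{ji}$ only if $\psi\cdot\wt(u_{ji})\le\V_\psi(b')-\V_\psi(b)$, and the entry for $G$ consists of the terms with equality. So a non-zero minor for $G$ is the part of highest $\psi$-weight of the same minor for $R$. Choose minors computing the determinant for $G$. The same choice computes it for $R$. Hence $\rho_G$ is the part of highest $\psi$-weight of $\rho_R$, and $\Ch(G)=\face_\psi\Ch(R)$.

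\emph{Step 2: several components.}
We show that $G\subseteq\tilde G=\prod_\fp\gr_\psi(R/\fp)$ is birational. Let $\fq$ be a minimal prime of $\gr_\psi(R/\fp)$, and let $v_1$ be the corresponding one among the valuations $v_1,\dots,v_s$ of $R/\fp$. Choose a homogeneous $c\in R\setminus\fp$ in all other minimal primes of $R$. Choose a homogeneous $g\in R\setminus\fp$ whose class lies in all minimal primes of $\gr_\psi(R/\fp)$ except $\fq$. Then $v_1(g)<v_j(g)$ for $j\ne1$. The values are rational numbers, so $v_1(cg^k)<v_j(cg^k)$ for large $k$.

Thus the class $\eta\in G$ of $cg^k$ is non-zero modulo $\fq$. For each $f\in R$, the product $cg^kf$ vanishes on the other components of $R$, which gives $\eta\tilde G\subseteq G$. So the conductor of $G\subseteq\tilde G$ lies in no minimal prime of $\tilde G$.

It follows that the components of $G$ and $\tilde G$ correspond birationally, with equal dimensions, multiplicities and Chow forms. Hence $d$, $D$ and $\delta$ are the same for $G$ and $R$, so $M(G)=M(R)$. Summing Step 1 over $\fp$ gives $\Ch(G)=\face_\psi\Ch(R)$.

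\emph{Step 3: the polytopes $\Pi_m$.}
Let $\phi\in\Q^r$, and let $\Psi\in M_{2,r}(\Q)$ have rows $\psi$ and $\phi$. In the lexicographic order, $h_P(\Psi)=(h_P(\psi),h_{\face_\psi P}(\phi))$ for every $P$. Choose a maximal cone $\sigma$ with $\Psi\in\sigma(\Q^2)$. Then $\psi\in\sigma$, so the classes $\bar b$ of the $b\in B_\sigma$ form a basis of $G$. Define
\[
\nu\Big(\sum c_b\bar b\Big)=\min\{\phi\cdot\omega(b)\mid c_b\ne0\}.
\]
A defect $q$ with $\psi\cdot q=0$ has $\phi\cdot q\ge0$. By \eqref{eq:table}, $\nu$ is therefore a homogeneous quasi-valuation on $G$ dominating $\phi$, and $\gr_\nu G\cong\gr_\Psi R$. This algebra is admissible, so $\nu$ is the quasi-valuation $\V_\phi$ of $G$, by Theorem \ref{thm:quasi}(i). Thus $w_m(\phi)$, computed for $G$, is the second coordinate of $w_m(\Psi)$, computed for $R$. By Step 2 the same holds for $W_m$. This says that $\Pi_m(G)=\face_\psi\Pi_m(R)$.
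\end{proof}

\subsection{The GKZ-cones and the associated graded algebras}

\begin{theorem}\label{thm:main}
Let $R$ be an admissible algebra over any field.
\begin{itemize}
\item[(i)] For every $\Gamma$, the open GKZ-cones $\tau^\circ(\Gamma)$, $\tau\in\Sigma_R$, partition $\Gamma^r$. The cones $\tau(\R^N)$ form a complete fan of $\mu$-polyhedral cones in $M_{N,r}(\R)$ in the sense of \cite{CCFL1}.
\item[(ii)] Let $\Psi\in\tau^\circ(\Gamma)$ and $\Psi'\in(\tau')^\circ(\Gamma')$. Then $\gr_\Psi R$ and $\gr_{\Psi'}R$ are isomorphic as $\mathbb N$-graded $S$-algebras if and only if $\tau=\tau'$. We denote this algebra by $R_\tau$. Its secondary polytope is the face of $\Pi(R)$ with normal cone $\tau$.
\item[(iii)] There is a finite set of homogeneous elements of degree at most $M(R)$ which is a Khovanskii basis for $\V_\Psi$, for every $\Gamma$ and every $\Psi\in\Gamma^r$.
\end{itemize}
\end{theorem}

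\begin{proof}
The partition is Lemma \ref{lem:partition}. The cones $\tau(\R^N)$ are the $N$-polars of the members of the co-fan $\{-\tau^\vee\mid\tau\in\Sigma_R\}$, so they form a fan by \cite[Theorem 2.23]{CCFL1}. This proves (i).

For (ii), let $\sigma$ be a maximal cone containing $\tau$. By Lemma \ref{lem:partition}, a defect $q$ in \eqref{eq:table} satisfies $\Psi\cdot q=0$ if and only if $q\in\tau^\perp$. So $\gr_\Psi R$ depends only on $\tau$. Proposition \ref{prp:face}, for a rational $\psi$ in the relative interior of $\tau$, identifies $\Pi(R_\tau)$. This subset of $\R^r$ is an invariant of the graded $S$-algebra $R_\tau$, and it determines $\tau$.

For (iii), take the elements of degree at most $M(R)$ in all the bases $B_\sigma$. If $\Psi\in\sigma(\Gamma)$, the classes of $B_\sigma$ form a basis of $\gr_\Psi R$. By Proposition \ref{prp:basis} and \eqref{eq:linear}, each of them is a product of classes of chosen elements.
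\end{proof}

We compare the theorem with the toric case, in the setting and notation of \cite{CCFL1}.

\begin{corollary}\label{cor:toric}
Let $R$ be the homogeneous coordinate ring of $X_A$. For $\Psi\in M_{N,r}(\Q)$, the quasi-valuation $\V_\Psi$ is that of \cite[Proposition 4.8]{CCFL1}. The fan $\Sigma_R$ is the secondary fan of $A$, and the $\tau(\R^N)$ are the cones $\overline{C(\mathcal Q,N)}$.
\end{corollary}

\begin{proof}
Let $\Psi\in C(\mathcal Q,N)$. The quasi-valuation of \cite{CCFL1} is homogeneous and radical, and it dominates $\Psi$. By the proof of \cite[Theorem 5.1]{CCFL1}, its associated graded $S$-algebra depends only on $\mathcal Q$, and its components are monoid algebras indexed by the marked polytopes $(Q,A_Q)$ of $\mathcal Q$. The variable $x_i$ is non-zero on the component of $Q$ exactly if the $i$-th point of $A$ lies in $A_Q$. Since $A_Q$ contains the vertices of $Q$, the algebra is finite over $S$, and Theorem \ref{thm:quasi}(i) applies. The $S$-algebra also determines the sets $A_Q$, hence $\mathcal Q$. So Theorem \ref{thm:main}(ii) identifies the two fans in $\R^r$. The last claim follows, as $\overline{C(\mathcal Q,N)}$ is the $N$-polar of a cone independent of $N$ \cite[Proposition 3.26]{CCFL1}.
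\end{proof}

\begin{example}\label{ex:conic}
Let $\operatorname{char}\K\ne2$ and $R=\K[x_1,x_2,x_3]/(x_1^2+x_2^2+x_3^2)$. Suppose $\Psi_1\le\Psi_2\le\Psi_3$. The push-forward quasi-valuation for the weights $(\Psi_2,\Psi_2,\Psi_3)$ dominates $\Psi$. Its associated graded algebra is
\[
\K[\xi,x_2,x_3]/(\xi^2+x_2^2+\epsilon x_3^2),
\]
where $\epsilon=1$ if $\Psi_2=\Psi_3$ and $\epsilon=0$ otherwise. The variable $x_1$ acts as $\xi$ if $\Psi_1=\Psi_2$, and as $0$ otherwise. This algebra is admissible, so it is $\gr_\Psi R$. One finds $M=1$, $h_{\Ch(R)}=2\Psi_2+2\Psi_3$ and $w_1=2\Psi_2+\Psi_3$. Hence $\Pi(R)$ is the hexagon whose vertices are the permutations of $(0,6,7)$.

The region $\Psi_1<\min\{\Psi_2,\Psi_3\}$ is a single open cone of both the Gr\"obner fan and the Chow fan, with initial ideal $(x_1^2)$. On this region $\Proj\gr_\Psi R$ is a smooth conic if $\Psi_2=\Psi_3$, and a singular conic otherwise.
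\end{example}

\begin{example}\label{ex:curves}
Let $\K$ be algebraically closed and let $X\subseteq\mathbb P^{r-1}$ be an integral curve of degree $D\ge2$ and arithmetic genus $g$. Its ideal is $D$-regular \cite{GLP}, so $\delta_R(k)=c:=D+g-1$ for $k\ge D-1$. Then $\mathbb L_k=T_k^{D-1}\oplus t_1^cT_{k-c}$ for $k\ge c$. Therefore $M(R)\le D+g-1$, in any system of coordinates.

For $g=0$ this bound cannot be lowered by more than one. Take $A=\{0,1,D-1,D\}$ with $D\ge4$, and a subdivision containing $Q=[1,D-1]$. The monoid of $Q$ contains $(m,m+1)$ exactly if $m\ge D-2$. So it needs the generator $(D-2,D-1)$, of degree $D-2$.
\end{example}

\section{Semi-toric degenerations from the GKZ-fan}\label{sec:family}

In this section $\K$ is algebraically closed, of any characteristic. Put $X=\Proj R$ and $X_\tau=\Proj R_\tau$. Let $\Lambda\subseteq\Q^r$ be the group generated by $\mathbb Z^r$ and the values of $\omega$ on all the $B_\sigma$. It is a lattice by Proposition \ref{prp:basis}. Let $Y$ be the projective toric variety of $\Pi(R)$, with affine charts $Y_\tau=\Spec\K[\tau^\vee\cap\Lambda]$.

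\begin{theorem}\label{thm:family}
There is a flat projective morphism $\mathcal X\to Y$ whose fibre over each closed point of the orbit of $\tau$ is isomorphic to $X_\tau$. The fibres over the dense orbit are isomorphic to $X$. Every $X_\tau$ is reduced, and it is equidimensional if $X$ is. If $\tau$ is maximal, $X_\tau$ is a union of toric varieties whose polytopes are simplices.
\end{theorem}

\begin{proof}
Write $\chi^\lambda$, $\lambda\in\Lambda$, for the monomials of the group algebra $R[\Lambda]$. Let $\mathcal R_\tau\subseteq R[\Lambda]$ be the span of all $\chi^{-\lambda}f$ such that $\V_\psi(f)\ge\psi\cdot\lambda$ for every $\psi\in\tau$. This is a graded subalgebra. If $\sigma\supseteq\tau$ is a maximal cone, \eqref{eq:linear} gives
\[
\mathcal R_\tau=\bigoplus_{b\in B_\sigma}\K[\tau^\vee\cap\Lambda]\,\chi^{-\omega(b)}b.
\]
So the $\mathcal R_\tau$ glue to a locally free sheaf of graded algebras on $Y$. By Proposition \ref{prp:basis} it is generated in degrees at most $M$. Let $\mathcal X$ be its relative $\Proj$.

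In the basis $\chi^{-\omega(b)}b$, the multiplication is given by \eqref{eq:table}, with each term of defect $q$ multiplied by $\chi^q$. At the distinguished point of $Y_\tau$, the function $\chi^q$ equals $1$ for $q\in\tau^\perp$ and $0$ otherwise. The fibre there is thus $X_\tau$. The torus $\Spec\K[\Lambda]$ acts on the family, which gives the statement for the whole orbit. For the minimal cone we have $R_\tau=\gr_0R=R$. The remaining claims follow from Theorem \ref{thm:quasi} and Lemma \ref{lem:component}(ii), since a maximal cone has generic interior points.
\end{proof}

\begin{corollary}
For every $\Gamma$ and every $\Psi\in\Gamma^r$, there is a flat projective family over $\mathbb A^1$ with special fibre $\Proj\gr_\Psi R$ and all other closed fibres isomorphic to $X$.
\end{corollary}

\begin{proof}
Let $\Psi\in\tau^\circ(\Gamma)$. Choose $\psi$ in the relative interior of $\tau$ with $\psi\cdot\Lambda\subseteq\mathbb Z$. Pull back $\mathcal X$ along the map $\mathbb A^1\to Y_\tau$ given by $\chi^\lambda\mapsto t^{\psi\cdot\lambda}$.
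\end{proof}

\appendix
\section{Some remarks on cones over ordered groups}\label{app}

\begin{lemma}\label{lem:transfer}
Let $\Psi\in\Gamma^r$ and let $Q\subseteq\Q^r$ be finite. There is $\psi\in\Q^r$ such that $\psi\cdot q$ and $\Psi\cdot q$ have the same sign for all $q\in Q$.
\end{lemma}

\begin{proof}
We may assume $Q=-Q$. In $\Q^r/\ker\Psi$, no non-trivial non-negative combination of the $q\in Q$ with $\Psi\cdot q>0$ vanishes. By Gordan's theorem of the alternative, some rational linear form on this quotient is positive on all of them.
\end{proof}

For a rational polyhedral cone $\tau\subseteq\R^r$, let $\tau^\vee=\{q\mid\psi\cdot q\ge0\text{ for all }\psi\in\tau\}$ and
\[
\tau(\Gamma)=\{\Psi\in\Gamma^r\mid\Psi\cdot q\ge0\text{ for all }q\in\tau^\vee\cap\Q^r\}.
\]
Let $\tau^\circ(\Gamma)$ be the complement in $\tau(\Gamma)$ of the sets $\tau'(\Gamma)$, for $\tau'$ a proper face of $\tau$. Consider an identity between expressions built from finitely many rational linear forms by sums, maxima and minima. By Lemma \ref{lem:transfer}, if it holds on $\tau$, then it holds on $\tau(\Gamma)$.

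\begin{lemma}\label{lem:partition}
Let $\Sigma$ be a complete rational fan in $\R^r$, possibly with a lineality space. The sets $\tau^\circ(\Gamma)$, $\tau\in\Sigma$, partition $\Gamma^r$. For $\Psi\in\tau^\circ(\Gamma)$ and $q\in\tau^\vee\cap\Q^r$, we have $\Psi\cdot q=0$ if and only if $q\in\tau^\perp$.
\end{lemma}

\begin{proof}
Both statements are standard for $\Gamma=\Q$. Apply Lemma \ref{lem:transfer} to a finite set containing $q$ and generators of the duals of all cones of $\Sigma$.
\end{proof}

\end{document}
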